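\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{remark}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\DCcost}{\mathsf{DC\text{-}cost}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\loss}{\mathsf{loss}}

\title{Hierarchical Clusterings of Regular Graphs of Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for which vertex degrees it is hard to find an optimal hierarchical clustering of an unweighted graph under Dasgupta's objective. H{\o}gemo, Paul and Telle proved the problem NP-complete on $n$-vertex graphs of minimum degree at least $n-6$. We show that it is NP-complete on connected $r$-regular graphs for every $r$ with $3\le r\le n-4$, where $r$ may depend on $n$. This range is best possible unless P${}={}$NP: the problem is solvable in polynomial time if the maximum degree is at most $2$ or the minimum degree is at least $n-3$. For $r=3,4,5$ the problem remains NP-complete on planar $r$-regular graphs. We also address the two questions left open by those authors. Recognizing well-behaved graphs is coNP-hard, and clustering the join of two copies of a graph is NP-hard even if an optimal clustering of one copy is given.
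\end{abstract}

\section{Introduction}

A hierarchical clustering of a data set divides it in two, divides each part in two, and continues until only single points remain. The result is a rooted binary tree, an \emph{HC-tree}, whose leaves are the data points. When similarity is recorded by a graph, Dasgupta~\cite{Das16} proposed to charge each edge the size of the smallest cluster containing both of its ends, and to look for a tree minimizing the total charge, which we call the DC-cost. He proved this NP-hard for edge-weighted graphs. The optimum can be approximated within a factor $O(\sqrt{\log n})$~\cite{CC17,CKM+19}, but not within any constant under the Small Set Expansion Hypothesis~\cite{CC17,RP17}. Hardness of approximation for the maximization version is studied in~\cite{CGL20}.

This paper is about the exact problem on \emph{unweighted} graphs. H{\o}gemo, Paul and Telle~\cite{HPT20} showed that it is NP-complete, already on $n$-vertex graphs of minimum degree at least $n-6$. They remove the weights from Dasgupta's reduction by finding the maximum DC-cost of a disjoint union of prisms. On the sparse side, H{\o}gemo et al.~\cite{HBB+21} gave polynomial algorithms for caterpillars and some other trees, and placed the DC-cost in one family with the edge ranking number and treedepth. Treedepth was recently proved NP-hard on planar graphs of maximum degree three by K\"uhn~\cite{Kuh26}. For the DC-cost we know of no such result, and of no hardness result for minimum degree above $n-6$.

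We settle the dependence on the degree over the whole range. Theorem~\ref{thm:main} shows that the problem is NP-complete on connected $r$-regular graphs whenever $3\le r\le n-4$. Both $n$ and $r$ can be prescribed, provided that $rn$ is even and $n$ is at least a fixed polynomial in the size of the formula being encoded. So the theorem covers cubic graphs, their complements, and everything in between, such as $r=\lceil\log n\rceil$ or $r=\lfloor n/2\rfloor$. Theorem~\ref{thm:planar} adds planarity for $r=3,4,5$, which are the only degrees in the range that regular planar graphs can have. Theorem~\ref{thm:easy} shows that the problem is polynomial on both sides of the range, even without regularity. In particular, the bound $n-6$ of~\cite{HPT20} improves to $n-4$, and no further unless P${}={}$NP.

We use two constructions. In the sparse one, nearly all vertices lie on long chains attached to a few small, highly connected pieces. Up to a controlled error the optimum is a sum of squares, which is smallest when the chains can be shared evenly between two clusters. In the dense one we pass to the complement, as in~\cite{Das16,HPT20}, and make it almost bipartite. One split of the tree then dominates the objective, and this split has to solve a Max-Cut instance.

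The dense analysis also applies to the two open problems of~\cite{HPT20}. A graph $H$ is called max-well-behaved there if, for any number of disjoint copies of $H$, the DC-cost is maximized by clustering all copies simultaneously in the same optimal way. Its complement is called min-well-behaved. H{\o}gemo, Paul and Telle asked how hard it is to recognize these graphs, and whether several copies of a graph can be clustered efficiently given an optimal tree for one copy. Theorem~\ref{thm:wb} shows that the first problem is coNP-hard and the second is NP-hard.

\section{Preliminaries}

Graphs are simple and unweighted unless stated otherwise. Logarithms are to base two, and $[p]=\{1,\dots,p\}$. For a vertex set $X$ we write $e(X)$ for the number of edges with both ends in $X$. A partition $(A,B)$ of the vertices of $H$ leaves $e(A)+e(B)$ edges \emph{uncut}. The minimum of this number is $\beta(H)$, and a partition attaining it is a \emph{maximum cut}.

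An HC-tree $T$ of $G$ is a full rooted binary tree with leaf set $V(G)$. We identify each node with its \emph{cluster}, the set of leaves below it. For $u\ne v$ let $d(u,v)$ be the size of the smallest cluster containing $u$ and $v$, and let $d(u,u)=0$. Then
\[
\DCcost(G,T)=\sum_{uv\in E(G)}d(u,v),\qquad \opt(G)=\min_T\DCcost(G,T).
\]
The problem \textsc{Hierarchical Clustering} asks, given $G$ and a number $W$, whether $\opt(G)\le W$. It is clearly in NP.

As in~\cite{RP17,CC17}, we use that $d$ is an ultrametric and count its values level by level. For an integer $\tau\ge0$, the relation $d(u,v)\le\tau$ is an equivalence. Its classes, the \emph{$\tau$-classes}, are clusters of size at most $\max(\tau,1)$. The distance $d(u,v)$ is the number of $\tau\ge 0$ for which $u$ and $v$ lie in different $\tau$-classes.

The \emph{restriction} of $T$ to a vertex set $U$ is the HC-tree whose clusters are the nonempty sets $X\cap U$ with $X$ a cluster of $T$. Restricting never increases $d$. Hence $\opt$ does not increase when passing to a subgraph, and it is additive over connected components, as observed in~\cite{Das16}.

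\begin{property}\label{prop:row}
Let the $n$ vertices of $G$ be partitioned into $V_1,\dots,V_y$, and suppose that the only edges between different parts are one edge between $V_i$ and $V_{i+1}$ for each $i<y$. Then $\opt(G)\le\sum_i\opt(G[V_i])+n\lceil\log y\rceil$.
\end{property}

\begin{proof}
Halve the sequence of parts recursively, and then cluster each part optimally. Each halving cuts one edge, so each of the $\lceil\log y\rceil$ levels costs at most $n$.
\end{proof}

For dense graphs we work in the complement. For a graph $H$ on $n$ vertices define
\[
\loss(H,T)=\sum_{uv\in E(H)}\bigl(n-d(u,v)\bigr),\qquad \loss(H)=\min_T\loss(H,T).
\]
The sum is the objective of Moseley and Wang~\cite{MW17}, who maximize it. The maximum DC-cost of $H$ is $n|E(H)|-\loss(H)$. Every HC-tree of $K_n$ costs $(n^3-n)/3$ \cite[Theorem~3]{Das16}, which gives the following.

\begin{property}[\cite{Das16}, Section 4.1]\label{prop:comp}
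$\opt(\overline H)=\frac13(n^3-n)-n|E(H)|+\loss(H)$.
\end{property}

For a partition $(A,B)$ of $V(H)$ put
\begin{equation}\label{eq:psi}
\begin{split}
\psi(A,B)&=e(A)|B|+e(B)|A|\\
&=\tfrac n2\bigl(e(A)+e(B)\bigr)-\tfrac12\bigl(e(A)-e(B)\bigr)\bigl(|A|-|B|\bigr).
\end{split}
\end{equation}

\begin{property}\label{prop:split}
The least loss of a tree whose root has children $A,B$ is $\psi(A,B)+\loss(H[A])+\loss(H[B])$. Moreover $\loss(H)\le n\beta(H)$, so bipartite graphs have loss $0$. If $C$ is any cluster of $T$ with children $A,B$, and $z=n-|C|$, then
\begin{equation}\label{eq:cluster}
\loss(H,T)\ge z\,e(C)+e(A)|B|+e(B)|A|.
\end{equation}
\end{property}

\begin{proof}
An edge loses one for each vertex outside the smallest cluster containing it. So an edge cut at the root loses nothing, and no edge loses more than $n$. An edge inside $C$ loses $z$ for the vertices outside $C$. If it is inside $A$, it loses in addition $|B|$ and whatever it loses in the subtree at $A$, and symmetrically for $B$.
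\end{proof}

\section{Gap Instances}

To reach all degrees with connected graphs we will glue smaller instances together. Gluing changes the optimum slightly, so we need instances that tolerate an additive error. Throughout, $\varphi$ is a 3-CNF formula of length $|\varphi|\ge2$.

\begin{definition}[Gap instance]
Let $G$ have $n$ vertices and let $g$ be a positive integer. The pair $(G,W)$ \emph{encodes $\varphi$ with gap $g$} if $\opt(G)\le W$ when $\varphi$ is satisfiable, and $\opt(G)>W+gn$ when it is not.
\end{definition}

If several pairs encode $\varphi$ with gap $g$, then so does the disjoint union of their graphs with the sum of their thresholds. The following two lemmas are proved in Sections~\ref{sec:sparse} and~\ref{sec:dense}. In both, $r$, $n$ and $g$ are positive integers.

\begin{lemma}\label{lem:sparse}
There is a constant $c_1\ge1$ such that the following holds. If $r\ge3$, $rn$ is even, $g\ge\log n$ and $n\ge(gr|\varphi|)^{c_1}$, then we can construct in time polynomial in $n$ a pair $(G,W)$ encoding $\varphi$ with gap $g$, where $G$ is $r$-regular on $n$ vertices. The construction also gives a connected component $G_0$ of $G$ such that $\opt(G_0)\le W$ if and only if $\varphi$ is satisfiable, and $G_0$ is planar if $r\le5$.
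\end{lemma}

\begin{lemma}\label{lem:dense}
There is a constant $c_2\ge1$ such that the following holds. If $r+4\le n\le2r+10$, $rn$ is even and $n\ge(g|\varphi|)^{c_2}$, then we can construct in time polynomial in $n$ a pair $(G,W)$ encoding $\varphi$ with gap $g$, where $G$ is $r$-regular on $n$ vertices.
\end{lemma}

\section{NP-Hardness for Regular Graphs}

\begin{theorem}\label{thm:main}
There are a constant $c$ and an algorithm that, given a 3-CNF formula $\varphi$ and integers $n,r$ with
\[
n\ge|\varphi|^c,\qquad 3\le r\le n-4,\qquad rn\text{ even},
\]
computes in time polynomial in $n$ a connected $r$-regular graph $G$ on $n$ vertices and a number $W$ such that $\opt(G)\le W$ if and only if $\varphi$ is satisfiable.

Consequently, for every function $r(n)$ computable in time polynomial in $n$ with $3\le r(n)\le n-4$ for all large $n$, \textsc{Hierarchical Clustering} is NP-complete on connected $r(n)$-regular $n$-vertex graphs.
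\end{theorem}

\begin{proof}
Put $g=\lceil\log n\rceil+2$, and choose $c$ so large that $n\ge|\varphi|^c$ implies $n\ge(g|\varphi|)^{2c_1c_2}$. We first construct a pair $(G',W')$ encoding $\varphi$ with gap $g$, where $G'$ is $r$-regular on $n$ vertices but may be disconnected.

If $r\le n^{1/(2c_1)}$, then $(gr|\varphi|)^{c_1}\le n$ and Lemma~\ref{lem:sparse} applies. Otherwise, start with $n$ and subtract the even one of $r+4$ and $r+5$ for as long as the current number exceeds $2r+10$. This writes $n$ as a sum of integers $n_i$ with $r+4\le n_i\le2r+10$ and $rn_i$ even. Each satisfies $n_i>n^{1/(2c_1)}\ge(g|\varphi|)^{c_2}$. Apply Lemma~\ref{lem:dense} to each $n_i$ and take the disjoint union.

If $G'$ is connected we are done. Otherwise let $G_1,\dots,G_y$ be its components. In each $G_i$ choose an edge $u_iv_i$ lying on a cycle. Delete these edges and add the edges $v_iu_{i+1}$, with indices modulo $y$. The resulting graph $G$ is connected and $r$-regular. Deleting an edge of $G_i$ lowers its optimum by at most $|V(G_i)|$, and the edge $v_yu_1$ costs at most $n$ in any tree. Together with Property~\ref{prop:row} this gives
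\[
\opt(G')-n\le\opt(G)\le\opt(G')+(g-1)n.
\]
Put $W=W'+(g-1)n$. If $\varphi$ is satisfiable then $\opt(G)\le W$. If not, then $\opt(G)>W'+gn-n=W$. For the last statement of the theorem, run the algorithm with a sufficiently large even $n$.
\end{proof}

\begin{theorem}\label{thm:planar}
For each $r\in\{3,4,5\}$, \textsc{Hierarchical Clustering} is NP-complete on connected planar $r$-regular graphs.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:sparse} with $n$ even and a sufficiently large polynomial in $|\varphi|$, and with $g=\lceil\log n\rceil$. Output $(G_0,W)$.
\end{proof}

Neither end of the range can be moved. The case of maximum degree two is elementary and is included for completeness.

\begin{theorem}\label{thm:easy}
\textsc{Hierarchical Clustering} is solvable in polynomial time on $n$-vertex graphs of maximum degree at most $2$, and on those of minimum degree at least $n-3$. In the second case, if the complement $H$ has $o$ odd cycles and a maximum matching of size $\nu$, then $\loss(H)=o\nu$.
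\end{theorem}

\begin{proof}
In the first case it suffices to treat paths $P_n$ and cycles $C_n$. The root of a tree cuts at least one edge of a path and at least two edges of a cycle, and deleting that many edges leaves two paths. So $\opt(P_1)=0$,
\[
\opt(P_n)=n+\min_{0<i<n}\bigl(\opt(P_i)+\opt(P_{n-i})\bigr),\qquad \opt(C_n)=n+\opt(P_n).
\]

In the second case $H$ is a disjoint union of paths and cycles, and by Property~\ref{prop:comp} it suffices to prove the formula. It is clear if $o=0$. Otherwise delete one edge from each odd cycle, two-colour each component, and let $B$ consist of a smallest colour class from each component. Then $B$ is independent in $H$ and $|B|=\nu$, while the remaining vertices induce just the $o$ deleted edges. These are disjoint, so Property~\ref{prop:split} gives $\loss(H)\le o\nu$.

For the lower bound we use induction on $n$. Let $(A,B)$ be the root split of an optimal tree. In each odd cycle select one uncut edge. There is a maximum matching of $H$ avoiding the selected edges. Let $m_A$ be the number of its edges inside $A$. Let $o_A$ be the number of odd cycles contained in $A$, and $p_A$ the number of other odd cycles whose selected edge is inside $A$. Then
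\[
e(A)\ge o_A+p_A+m_A,\qquad \nu\le m_A+|B|,\qquad p_A\le|B|.
\]
By these inequalities and the induction hypothesis,
\[
(o_A+p_A)\nu\le o_Am_A+(o_A+p_A+m_A)|B|\le\loss(H[A])+e(A)|B|.
\]
Adding the same inequality with $A$ and $B$ exchanged gives $o\nu\le\loss(H)$.
\end{proof}

\section{The Sparse Construction}\label{sec:sparse}

We prove Lemma~\ref{lem:sparse} by a reduction from the following problem.

\begin{definition}[Halving]
We are given sets $U_1,\dots,U_q\subseteq[p]$ with $U_1=[p]$. Is there a \emph{halving set}, that is, a set $S\subseteq[p]$ containing exactly half of the elements of every $U_j$?
\end{definition}

It is NP-complete to decide whether a family of triples has a set meeting every triple in exactly one element~\cite{Sch78}, \cite[LO4]{GJ79}. To reduce this to Halving, add one common new element to all triples. The complement of a halving set is a halving set, so we may assume that it contains the new element, and then it halves an enlarged triple exactly when it meets the original triple once. Next give every element a new twin, and add each pair of twins as a set. Any solution now halves the whole ground set, which we add as $U_1$. We may thus fix an instance of Halving, computed from $\varphi$ in polynomial time, that is solvable if and only if $\varphi$ is satisfiable.

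\subsection{Chains and Switches}

Let $\Gamma$ be the octahedron if $r=4$, the icosahedron if $r=5$, and $K_{r+1}$ otherwise. It is $r$-regular and 3-edge-connected, it has $\gamma\le2r+2$ vertices, and it is planar if $r\le5$. A \emph{bead} is $\Gamma$ minus an edge, and its two vertices of degree $r-1$ are its \emph{ends}. A \emph{chain} is a sequence of beads joined end to end by single edges, so that two ends remain free. To \emph{insert} a chain in an edge $uv$ is to delete $uv$ and to join $u$ to one free end and $v$ to the other. All vertices of the chain then have degree $r$. If $r\le5$, insertion preserves planarity.

We also need a graph of degree $r$ that can stand in for a vertex of high degree. Using a wall for this purpose is a standard idea, see for instance~\cite{JMS+22,BBJ+23}. What we have to check is that the wall acts as one and the same vertex at all levels of an HC-tree.

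\begin{definition}[Switch]
Let $D\ge2$ be even. Take $D$ disjoint cycles, called \emph{rings}, where ring $i$ is $u_{i,1}v_{i,1}u_{i,2}v_{i,2}\cdots u_{i,2D}v_{i,2D}$. Add the edges $v_{i,j}u_{i+1,j}$ for $i<D$ and $j\in[2D]$. For each $l\in[D]$ add the edge $v_{D,2l-1}v_{D,2l}$, and a new vertex $\pi_l$ adjacent to $u_{1,2l-1}$ and $u_{1,2l}$. Finally, add $r-3$ extra edges between $u_{i,j}$ and $v_{i,j}$ for all $i,j$, and between $\pi_{2l-1}$ and $\pi_{2l}$ for all $l\in[D/2]$, and insert one bead in every extra edge. The result is the \emph{switch} with \emph{ports} $\pi_1,\dots,\pi_D$.
\end{definition}

A switch is a connected simple graph with $O(r^2D^2)$ vertices. Its ports have degree $r-1$ and its other vertices have degree $r$. If $r\le5$, drawing the rings concentrically with ring $1$ outermost gives a plane drawing with all ports on the outer face.

\begin{lemma}\label{lem:switch}
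Let $K$ be a switch with port set $P$, and let $T$ be an HC-tree of a graph containing $K$. There is a port $c$, the \emph{centre} of $K$, such that
\[
\sum_{uv\in E(K)}d(u,v)\ge\sum_{\pi\in P}d(c,\pi).
\]
\end{lemma}

\begin{proof}
We first show that at least $2\min(|P\cap X|,|P\setminus X|)$ edges of $K$ leave any vertex set $X$. If every ring has vertices both in and outside $X$, then at least $2D$ edges leave $X$. Otherwise, replacing $X$ by its complement if necessary, some ring is disjoint from $X$. The $2D$ paths $\pi_{\lceil j/2\rceil}u_{1,j}v_{1,j}u_{2,j}\cdots v_{D,j}$ are edge-disjoint and each meets every ring. Exactly $2|P\cap X|$ of them start in $X$, and each of these contains an edge leaving $X$.

The clusters containing more than half of the ports intersect pairwise, so they are nested. Let $c$ be a port in the smallest of them. Fix $\tau\ge0$. If some $\tau$-class $X$ contains more than half of the ports, then $c\in X$ and at least $2|P\setminus X|$ edges of $K$ leave $X$. Otherwise at least $2|P\cap X|$ edges of $K$ leave each $\tau$-class $X$, so at least $D$ edges of $K$ join different classes. In both cases the number of edges of $K$ joining different $\tau$-classes is at least the number of ports outside the class of $c$. Now sum over $\tau$.
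\end{proof}

\subsection{Building the Graph}

The construction has two positive integer parameters $R$ and $M$, fixed at the end. Put $\mu=\gamma M$ and $Y=2Rpq$. For $i\in[p]$ and $j\in[q]$, let $w_i(j)=q-j+1$ if $i\in U_j$ and $w_i(j)=q-j$ otherwise. Put $w_i(q+1)=0$. Each $w_i$ is non-increasing, and $w_i(1)=q$.

We start with a planar multigraph on the vertices $s,t,x_1,\dots,x_p$. We call $s$ and $t$ the \emph{poles}. The edges are as follows.
\begin{itemize}
\item Each $x_i$ is joined to each pole by $2Rq$ parallel edges, called \emph{links}.
\item Each $x_i$ has $R\bigl(w_i(j)-w_i(j+1)\bigr)$ loops of \emph{weight} $j$, for every $j\in[q]$. So it has $Rw_i(j)$ loops of weight at least $j$, and $Rq$ loops in all.
\item Each pole has $qY$ loops of weight $1$.
\end{itemize}
All degrees are even. Replace every vertex of degree $D$ by a switch with $D$ ports, giving one port to each end of an edge, in the cyclic order of a plane drawing. Then insert a chain of $jM$ beads in each edge that was a loop of weight $j$. The result $G_0$ is simple, connected and $r$-regular, and it is planar if $r\le5$.

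From now on a \emph{loop} means the vertex set of one of these chains, so a loop of weight $j$ has $j\mu$ vertices. Let $Z$ be the number of vertices in switches, which does not depend on $M$. Let $N$ be the number of vertices in loops. It is proportional to $M$, and
\begin{equation}\label{eq:N}
N\le\mu(Rpq^2+2qY)=5\mu Rpq^2.
\end{equation}

A set $S\subseteq[p]$ divides $G_0$ into two \emph{sides}. The side of $s$ consists of the switches and loops of $s$ and of the $x_i$ with $i\in S$. The rest is the side of $t$. Let $h_j$ and $h'_j$ be the numbers of loops of weight at least $j$ on the two sides, and put $\Phi(S)=\sum_{j=1}^q(h_j^2+{h'_j}^2)$. Then
\begin{equation}\label{eq:Phi}
\mu\,\Phi(S)=\sum_{(\ell,\ell')}\min(|\ell|,|\ell'|),
\end{equation}
where the sum is over all ordered pairs of loops on the same side, including those with $\ell=\ell'$. The number $\Phi_0=\frac12\sum_j(h_j+h'_j)^2$ does not depend on $S$.

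\begin{remark}\label{obs:Phi}
If $S$ is a halving set then $\Phi(S)=\Phi_0$. Otherwise $\Phi(S)\ge\Phi_0+R^2/2$.
\end{remark}

\begin{proof}
We have $\Phi(S)=\Phi_0+\frac12\sum_j(h_j-h'_j)^2$. With $\sigma_j=|U_j\cap S|-|U_j\setminus S|$ we get $h_j-h'_j=R\bigl((q-j)\sigma_1+\sigma_j\bigr)$. These are multiples of $R$. The first equals $Rq\sigma_1$, so they all vanish if and only if all $\sigma_j$ do.
\end{proof}

\subsection{Bounding the Cost}

\begin{lemma}\label{lem:upper}
For every $S\subseteq[p]$,
\[
\opt(G_0)\le YN+\mu\Phi(S)+rZ^2+N\bigl(1+r(r+1)+\lceil\log N\rceil\bigr).
\]
\end{lemma}

\begin{proof}
Separate the two sides at the root. This cuts $Y$ links, each at cost $N+Z$. On each side, split off the loops one at a time, heaviest first. Splitting off $\ell$ cuts two edges, each at cost at most $Z$ plus the total size of $\ell$ and the later loops of its side. What remains of each side has at most $Z$ vertices and is clustered arbitrarily, at cost at most $Z$ per edge.

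All edges considered so far meet a switch, so there are at most $rZ$ of them, and the terms $Z$ add up to at most $rZ^2$. By~\eqref{eq:Phi} the other terms add up to $YN+\mu\Phi(S)+N$. It remains to cluster the loops. Any tree for a bead costs at most $r\gamma^2/2\le r(r+1)\gamma$. By Property~\ref{prop:row}, a loop $\ell$ therefore costs at most $|\ell|\bigl(r(r+1)+\lceil\log N\rceil\bigr)$.
\end{proof}

The matching lower bound makes no assumption on the shape of the tree. In particular, switches and loops may be cut in any way.

\begin{lemma}\label{lem:lower}
For every HC-tree $T$ of $G_0$ there is a set $S\subseteq[p]$ such that $\DCcost(G_0,T)\ge YN+\mu\Phi(S)$.
\end{lemma}

\begin{proof}
Write $s,t,x_1,\dots,x_p$ also for the centres of the corresponding switches. By Lemma~\ref{lem:switch} the cost does not increase if we discard the edges of each switch and charge instead the distance from each port to its centre. Each port is incident with exactly one edge outside its switch. By the triangle inequality, we may therefore move the end of this edge from the port to the centre and drop the charge.

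After this, each link joins two centres. A loop $\ell$ forms a 2-edge-connected graph together with the centre $c$ of its switch. For each $\tau<\max_{v\in\ell}d(c,v)$ this graph is not contained in one $\tau$-class, so at least two of its edges join different classes. Its edges thus cost at least $2\max_{v\in\ell}d(c,v)$ in total.

Let $\Delta=d(s,t)$, $S=\{i:d(x_i,s)\le d(x_i,t)\}$ and $\delta_i=\min\bigl(d(x_i,s),d(x_i,t)\bigr)$. Since $d$ is an ultrametric, $\max\bigl(d(x_i,s),d(x_i,t)\bigr)\ge\Delta$. So the links cost at least $Y\Delta+\sum_i2Rq\,\delta_i$. Give $2\delta_i$ of this to each of the $Rq$ loops of $x_i$. Let $\rho(\ell)$ be the largest distance from a vertex of $\ell$ to the pole of its side. The triangle inequality now gives
\begin{equation}\label{eq:twostars}
\DCcost(G_0,T)\ge Y\Delta+2\sum_\ell\rho(\ell).
\end{equation}

Order the loops by non-decreasing $\rho$, and let $\Lambda$ be the final segment consisting of those with $\rho(\ell)>\Delta$. All other loops lie in the $\Delta$-class containing $s$ and $t$. Hence
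\begin{equation}\label{eq:Delta}
\Delta\ge N-q\mu|\Lambda|.
\end{equation}
For any loop $\ell$, consider the $\rho(\ell)$-class of the pole of its side, which has at most $\rho(\ell)$ vertices. It contains $\ell$ and all earlier loops of that side. If $\ell\in\Lambda$, it also contains the other pole and all earlier loops of the other side. So $\sum_\ell\rho(\ell)$ is at least the sum of the following terms: $|\ell|$ for each loop, $\min(|\ell|,|\ell'|)$ for each unordered pair of distinct loops on the same side, and $\mu$ for each unordered pair of loops on opposite sides with a member in $\Lambda$. Each side has at least $qY$ loops, so there are at least $qY|\Lambda|/2$ pairs of the last kind. By~\eqref{eq:Phi} and~\eqref{eq:Delta},
\[
2\sum_\ell\rho(\ell)\ge\mu\Phi(S)+\mu qY|\Lambda|\ge\mu\Phi(S)+Y(N-\Delta).
\]
Substituting this in~\eqref{eq:twostars} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
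Put $R=40pq^2(2g+2r^2+1)$, and let $M$ be the largest integer with $N+Z\le n/2$. Both $Z$ and $N/M$ are bounded by a fixed polynomial in $gr|\varphi|$. For $c_1$ large enough we therefore have $N\ge n/4\ge rZ^2$.

At least $n/2\ge r+1$ vertices are still missing. Divide them into groups of size $r+1$ and one last group of size between $r+1$ and $2r+1$. The numbers $rn$, $r(N+Z)$ and $r(r+1)$ are even, so $r$ times the size of each group is even. Put an $r$-regular circulant graph on each group, and let $G$ be the disjoint union of $G_0$ and these graphs. They cost at most $r(2r+1)/2\le2r^2$ per vertex. Let
\[
W=YN+\mu\Phi_0+n(2r^2+g).
\]
If $\varphi$ is satisfiable, then Observation~\ref{obs:Phi} and Lemma~\ref{lem:upper} give $\opt(G_0)\le YN+\mu\Phi_0+N(2r^2+g)$, because $2+r(r+1)\le2r^2$. Hence $\opt(G_0)\le\opt(G)\le W$. If $\varphi$ is not satisfiable, then Observation~\ref{obs:Phi} and Lemma~\ref{lem:lower} give $\opt(G_0)\ge YN+\mu\Phi_0+\mu R^2/2$. By~\eqref{eq:N},
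\[
\frac{\mu R^2}{2}\ge\frac{NR}{10pq^2}\ge n(2g+2r^2+1).
\]
Hence $\opt(G)\ge\opt(G_0)>W+gn$.
\end{proof}

\section{The Dense Construction}\label{sec:dense}

We now prove Lemma~\ref{lem:dense}. We construct the complement $H$, which has to be regular of degree $k=n-1-r$. Say that an $n$-vertex graph $H$ has \emph{loss gap $g$} if it comes with a computed threshold $W$ such that $\loss(H)\le W$ when $\varphi$ is satisfiable, and $\loss(H)>W+gn$ when it is not. By Property~\ref{prop:comp}, $\overline H$ with a shifted threshold then encodes $\varphi$ with gap $g$.

Max-Cut is NP-complete on cubic graphs~\cite{Yan78}. We may thus fix a cubic graph $F$ on $f$ vertices and an integer $b$ with $0\le b\le3f/2$, computed from $\varphi$ in polynomial time, such that $\beta(F)\le b$ if and only if $\varphi$ is satisfiable.

\subsection{The Main Split}

In a nearly regular graph, a tree of small loss must contain a split that is almost a bisection of the whole vertex set.

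\begin{lemma}\label{lem:mainsplit}
Let $H$ have $n\ge2$ vertices, maximum degree at most $k$ and at least $kn/2-\lambda$ edges, where $0<\lambda\le kn/24$. Put $\omega=n/2-6\lambda/k$, so that $\omega\ge n/4$. If $\loss(H,T)\le\lambda n/2$, then $T$ has a cluster $C$ with children $A,B$ such that $|A|,|B|\ge\omega$ and $e(C)\ge k\omega$.
\end{lemma}

\begin{proof}
Every cluster $X$ satisfies
\[
e(X)\ge|E(H)|-k(n-|X|)\ge k\bigl(|X|-\tfrac n2\bigr)-\lambda
\quad\text{and}\quad
e(X)(n-|X|)\le\tfrac{\lambda n}2 .
\]
Let $C$ be the smallest cluster with more than $3n/4$ vertices, and let $z=n-|C|$. The first inequality gives $e(C)\ge kn/6$, so the second gives $z\le3\lambda/k$. Using the first again, $e(C)\ge kn/2-4\lambda\ge k\omega$.

The child $A$ has at most $3n/4$ vertices. The second inequality gives $e(A)\le2\lambda$, so the first gives $|A|\le n/2+3\lambda/k$. Hence $|B|=n-z-|A|\ge\omega$. The same argument gives $|A|\ge\omega$.
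\end{proof}

\subsection{Complements of Small Degree}

\begin{lemma}\label{lem:small}
Let $k\ge3$, let $kn$ be even and let $n\ge400k(gf)^2$. We can construct in time polynomial in $n$ a $k$-regular graph on $n$ vertices with loss gap $g$.
\end{lemma}

\begin{proof}
Counting degrees shows that every partition $(A,B)$ of a $k$-regular graph satisfies
\begin{equation}\label{eq:regular}
e(A)-e(B)=\tfrac k2\bigl(|A|-|B|\bigr).
\end{equation}

Let $Q$ be a $(k-3)$-regular bipartite graph on $2kg$ vertices, and let $H_1$ be the Cartesian product of $F$ and $Q$. That is, take a copy of $F$ for each vertex of $Q$, and for each edge of $Q$ join corresponding vertices of its two copies. Then $H_1$ is $k$-regular and $\beta(H_1)\ge2kg\beta(F)$. Equality is attained by using the same maximum cut of $F$ in all copies, with the sides exchanged on one colour class of $Q$. The uncut edges form a matching, since in a maximum cut of a cubic graph no vertex has two neighbours on its own side.

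On the remaining $n-2kgf\ge2k+1$ vertices we put a $k$-regular graph $H_2$. If their number is even, take $H_2$ bipartite and let $\varepsilon=0$. If it is odd, then $k$ is even. In that case take a $k$-regular bipartite graph on all but one of them, delete $k/2$ disjoint edges, join the last vertex to the $k$ ends of these edges, and let $\varepsilon=k/2$. Putting the last vertex on either side leaves a star with $k/2$ edges uncut, which is optimal by~\eqref{eq:regular}.

Let $H$ be the disjoint union of $H_1$ and $H_2$. Then $\beta(H)=2kg\beta(F)+\varepsilon$, and $H$ has a maximum cut whose sides induce bipartite graphs. By Property~\ref{prop:split}, \eqref{eq:psi} and~\eqref{eq:regular}, we get $\loss(H)\le\beta(H)n/2$. Put $\lambda_0=2kgb+\varepsilon$ and $W=\lambda_0n/2$. If $\varphi$ is satisfiable, then $\loss(H)\le W$.

Conversely, suppose that $\loss(H)\le W+gn=\lambda n/2$, where $\lambda=\lambda_0+2g$. We have $\lambda\le4kgf$, so $24\lambda^2<kn$. Apply Lemma~\ref{lem:mainsplit} to an optimal tree and let $z=n-|C|$. Adding the vertices outside $C$ to $A$ gives a cut of $H$. Together with~\eqref{eq:cluster} this shows
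\[
\beta(H)\le kz+e(A)+e(B)\le\frac{\lambda n}{2\omega}=\frac{\lambda}{1-12\lambda/(kn)}\le\lambda+\frac{24\lambda^2}{kn}<\lambda+1.
\]
Thus $\beta(H)<\lambda_0+2kg$. It follows that $\beta(F)\le b$, so $\varphi$ is satisfiable.
\end{proof}

The case $k=3$ already proves hardness for $(n-4)$-regular graphs.

\subsection{Complements of Large Degree}

When $k$ is comparable to $n$ there is no room for the product above. We then use most of the edges to force the root split, and hide the hard instance on one side of it. The forcing edges come from a bipartite circulant.

\begin{remark}\label{obs:expand}
Let $\kappa,m$ be positive integers with $100\sqrt m\le\kappa\le m$. Consider the bipartite graph on $\{i,i':i\in\mathbb Z_m\}$ in which $i$ is adjacent to $(i+a)'$ for $0\le a<\kappa$. At least $201|S|$ edges leave every set $S$ of at most $m$ vertices.
\end{remark}

\begin{proof}
Let $\chi,\chi':\mathbb Z_m\to\{0,1\}$ be the indicators of $S$ on the two colour classes. Put
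\[
\alpha_a=\sum_i|\chi(i)-\chi'(i+a)|,\qquad \eta_h=\sum_i|\chi(i)-\chi(i+h)|.
\]
The number of edges leaving $S$ is $t=\alpha_0+\dots+\alpha_{\kappa-1}$. The triangle inequality gives
\[
\eta_h\le\alpha_a+\alpha_{a+h},\qquad\eta_{h+h'}\le\eta_h+\eta_{h'},\qquad\alpha_{a+h}\le\alpha_a+\eta_h.
\]
For $0\le h\le\kappa/2$, averaging the first inequality over $0\le a<\kappa-h$ gives $\eta_h\le4t/\kappa$. Every residue is a sum of at most $4m/\kappa$ such values $h$, so $\eta_h\le16mt/\kappa^2$ for all $h$. Some $\alpha_a$ is at most $t/\kappa$, so all $\alpha_a$ are at most $17mt/\kappa^2$. If $S$ has $x$ and $x'$ vertices in the two classes, then
\[
\frac{17m^2t}{\kappa^2}\ge\sum_{a\in\mathbb Z_m}\alpha_a=m|S|-2xx'\ge\frac{m|S|}2.
\]
Hence $t\ge\kappa^2|S|/(34m)\ge201|S|$.
\end{proof}

\begin{lemma}\label{lem:force}
Let $H$ be $k$-regular on $n$ vertices with $k\ge120$, and let $(L,L')$ be a partition of its vertices into nonempty sets. Call the edges between $L$ and $L'$ \emph{crossing} and the others \emph{inner}. Suppose that every vertex has at most $5$ inner edges, and that at least $100|S|$ crossing edges leave every set $S$ of at most $n/2$ vertices. Then some tree of minimum loss has root split $(L,L')$.
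\end{lemma}

\begin{proof}
There are at most $5n/2$ inner edges, so an optimal tree $T$ has loss at most $5n^2/2$. Lemma~\ref{lem:mainsplit} with $\lambda=5n$ gives a cluster $C$ with children $A,B$ of size at least $n/4$. It contains at least $kn/4-5n/2\ge kn/5$ crossing edges. Let $z=n-|C|$, and name the children so that $S=(A\cap L')\cup(B\cap L)$ has at most $n/2$ vertices.

Let $u$ be the number of crossing edges inside $A$ or inside $B$. A crossing edge leaving $S$ is one of these or has an end outside $C$. So $kz+u\ge100|S|$, and clearly $kz+u\ge100z$. By~\eqref{eq:cluster}, applied to the graph of crossing edges, the loss of these edges in $T$ is at least
\[
\tfrac n5(kz+u)\ge10n(z+|S|).
\]

Let $T'$ have root split $(L,L')$, with the restrictions of $T$ to $L$ and $L'$ as its subtrees. The crossing edges lose nothing in $T'$. An inner edge with both ends in $C\setminus S$ lies inside $A\cap L$ or inside $B\cap L'$. Its smallest cluster in $T$ is contained in $A$ or $B$, respectively, and only vertices of $S$ are removed from this cluster in $T'$. So its loss grows by at most $|S|$. There are at most $5(z+|S|)$ other inner edges, and the loss of each grows by at most $n$. The total increase is at most $\frac52n|S|+5n(z+|S|)\le10n(z+|S|)$. Hence $T'$ is also optimal.
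\end{proof}

\begin{lemma}\label{lem:large}
Let $kn$ be even, $m=\lfloor n/2\rfloor$ and $\kappa=k-4$. Suppose that $100\sqrt m\le\kappa\le m$ and $m\ge1600\bigl((3g+5)f\bigr)^2$. We can construct in time polynomial in $n$ a $k$-regular graph on $n$ vertices with loss gap $g$.
\end{lemma}

\begin{proof}
Let $L=\{0,\dots,\lceil n/2\rceil-1\}$ and $L'=\{0',\dots,(m-1)'\}$. On $L'$ put the 4-regular graph with loss gap $3g+5$ given by Lemma~\ref{lem:small}, and let $W'$ be its threshold. On $L$ put the 4-regular graph joining each $i$ to $i\pm1$ and $i\pm3$ modulo $|L|$. At most four of its edges join numbers of equal parity. Between $\{0,\dots,m-1\}$ and $L'$ put the graph of Observation~\ref{obs:expand}. If $n$ is even, this is our graph $H$.

If $n$ is odd, then $\kappa$ is even and the vertex $w=m$ of $L$ lacks $\kappa$ edges. Choose $\kappa/2$ disjoint non-adjacent pairs in $\{0,\dots,m-1\}$, each consisting of an even and an odd number. Such pairs exist by Hall's theorem: there are at least $\lfloor m/2\rfloor\ge\max(\kappa/2,8)$ numbers of each parity, and each has only four neighbours in $L$. Add the pairs as edges. For each of the $\kappa$ paired vertices $i$, replace the edge $ii'$ by $wi'$. The resulting graph $H$ is $k$-regular.

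We check the expansion hypothesis of Lemma~\ref{lem:force}. For even $n$ it follows from Observation~\ref{obs:expand}. For odd $n$ the deleted crossing edges form a matching, so at least $200|S\setminus\{w\}|$ crossing edges leave any $S$ with $|S|\le n/2$. This is at least $100|S|$ unless $S=\{w\}$, and $w$ has $\kappa\ge100$ crossing edges. The other hypotheses are immediate. By Lemma~\ref{lem:force} and Property~\ref{prop:split},
\[
\loss(H)=\psi(L,L')+\loss(H[L])+\loss(H[L']).
\]
Since $\beta(H[L])\le4$, we have $0\le\loss(H[L])\le4|L|\le5m$. Put $W=\psi(L,L')+5m+W'$. If $\varphi$ is satisfiable, then $\loss(H)\le W$. Otherwise $\loss(H)>W+3gm\ge W+gn$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Let $k=n-1-r$ and $m=\lfloor n/2\rfloor$. Then $kn$ is even, and $r+4\le n\le2r+10$ gives $3\le k\le m+4$. If $k-4\ge100\sqrt m$ we use Lemma~\ref{lem:large}. Otherwise $k\le104\sqrt n$ and we use Lemma~\ref{lem:small}. As $f$ is polynomial in $|\varphi|$, the size condition of the relevant lemma holds when $c_2$ is large enough. The complement of the resulting graph is $r$-regular, and Property~\ref{prop:comp} gives its threshold.
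\end{proof}

\section{Well-behaved Graphs}

Let $H^{(j)}$ be the disjoint union of $j$ copies of $H$. In the terminology of~\cite{HPT20}, $H$ is \emph{max-well-behaved} if for every $j$ the maximum DC-cost of $H^{(j)}$ is $j^2$ times that of $H$. Equivalently, $\loss(H^{(j)})=j^2\loss(H)$ for every $j$. The complement of $H^{(j)}$ is the join of $j$ copies of $\overline H$, so the next theorem translates directly to min-well-behaved graphs and joins.

\begin{theorem}\label{thm:wb}
Deciding whether a graph is max-well-behaved is coNP-hard. Finding an HC-tree of $H^{(2)}$ of maximum DC-cost is NP-hard, even if an HC-tree of $H$ of maximum DC-cost is given.
\end{theorem}

\begin{proof}
We construct a graph whose maximum cuts each have one of the two factors $e(A)-e(B)$ and $|A|-|B|$ of~\eqref{eq:psi} equal to zero. Two copies will be able to make both factors positive exactly when $\varphi$ is satisfiable. The encoding of not-all-equal constraints by prisms is adapted from~\cite{Das16,HPT20}.

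Take two new variables $y_1,y_2$. Replace each clause $l_1\vee l_2\vee l_3$ of $\varphi$ by the not-all-equal constraints $(l_1,l_2,w)$, $(\overline w,l_3,w')$ and $(\overline{w'},y_1,\overline{y_2})$, where $w,w'$ are new variables for this clause. We can choose $w,w'$ to satisfy them exactly when $l_1,l_2,l_3,y_1,\overline{y_2}$ are not all equal. So a solution with $y_1=y_2$ always exists and is easy to find. Solutions are closed under negating all variables, so in a solution with $y_1\ne y_2$ we may assume that $y_1$ is false. Hence such a solution exists if and only if $\varphi$ is satisfiable.

The graph $H_0$ has two adjacent vertices $x,\overline x$ for every variable $x$. For every constraint it has a new prism, that is, two triangles joined by a perfect matching. The three vertices of one triangle are joined to the three literals of the constraint, one each. For $i=1,2$ it has a new copy of $K_4$ minus an edge, with one of its vertices of degree two joined to $y_i$. Finally it has one pendant vertex at $\overline{y_1}$ and one at $y_2$.

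Let $\beta_0$ be two plus twice the number of constraints. Every cut leaves an edge uncut in each triangle of each prism and in each copy of $K_4$ minus an edge, so at least $\beta_0$ in all. It leaves exactly $\beta_0$ if and only if the uncut edges are one edge in each prism triangle and the middle edge of each $K_4$ minus an edge. These cuts $(A,B)$ correspond to the solutions, with $A$ containing the true literals. In particular $\beta(H_0)=\beta_0$. In such a cut the two triangles of a prism are coloured oppositely, and the middle edge belonging to $y_i$ is on the side of $y_i$. With $\sigma_i=1$ if $y_i\in A$ and $\sigma_i=-1$ otherwise, we get
\begin{equation}\label{eq:signs}
e(A)-e(B)=\sigma_1+\sigma_2,\qquad |A|-|B|=\sigma_1-\sigma_2.
\end{equation}

Let $k=|V(H_0)|$, so that $\beta_0<k$. Let $H$ be the disjoint union of $H_0$ and $18k$ copies of $K_{k,k}$. It has $n\ge36k^2$ vertices. We claim that for every $j$,
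\begin{equation}\label{eq:copies}
\loss(H^{(j)})=\min\psi(A,B)=\tfrac12j^2\beta_0n-\tfrac12\max\bigl(e(A)-e(B)\bigr)\bigl(|A|-|B|\bigr),
\end{equation}
where $(A,B)$ ranges over the maximum cuts of $H^{(j)}$. The second equality is~\eqref{eq:psi}. The uncut edges of a maximum cut form a matching, so $\loss(H^{(j)})\le\min\psi(A,B)$ by Property~\ref{prop:split}. A solution with $y_1=y_2$ shows that this is at most $j^2\beta_0n/2$.

For the reverse inequality, apply Lemma~\ref{lem:mainsplit} with $\lambda=jk^2$ to an optimal tree of $H^{(j)}$, a graph with $jn$ vertices, maximum degree $k$ and at least $kjn/2-\lambda$ edges. We get $C,A,B$ and $\omega=jn/2-6jk\ge jn/4$. Call the copies of $H_0$ and $K_{k,k}$ \emph{pieces}. A piece is \emph{good} if it lies in $C$ and $(A,B)$ induces a maximum cut on it, and \emph{bad} otherwise. Let there be $t$ bad pieces. Keep the cut on the good pieces and give each bad piece a maximum cut. This gives a maximum cut $(A^*,B^*)$ of $H^{(j)}$, whose sides have at most $jn/2+j$ vertices by~\eqref{eq:signs}.

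We compare the right side of~\eqref{eq:cluster} with $\psi(A^*,B^*)$ piece by piece. Suppose a bad piece $P$ has $z_P$ vertices outside $C$ and $u_P$ edges inside $A$ or $B$. Its share of~\eqref{eq:cluster} is at least $\omega(kz_P+u_P)\ge\omega(\beta(P)+1)$. Its share of $\psi(A^*,B^*)$ is at most $\beta(P)(jn/2+j)\le\omega\beta(P)+7jk^2$. So each bad piece saves at least $\omega-7jk^2\ge2jk^2$. The good pieces have at most $jk$ uncut edges, and each side grows by at most $2kt$ vertices, so their total share grows by at most $2jk^2t$. Thus $\psi(A^*,B^*)\le\loss(H^{(j)})$, which proves~\eqref{eq:copies}.

For $j=1$ the product in~\eqref{eq:copies} is $\sigma_1^2-\sigma_2^2=0$. So $\loss(H)=\beta_0n/2$, and a solution with $y_1=y_2$ gives an optimal tree of $H$ in polynomial time. If $\varphi$ is unsatisfiable, then every maximum cut of every $H^{(j)}$ has $|A|=|B|$, and $H$ is max-well-behaved. If $\varphi$ is satisfiable, use $(\sigma_1,\sigma_2)=(1,1)$ in one copy of $H$ and $(1,-1)$ in another. The product is then $4$, so $\loss(H^{(2)})<4\loss(H)$. Both statements follow.
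\end{proof}

\section{Conclusion}

Hierarchical clustering under Dasgupta's objective is NP-complete at every degree from $3$ to $n-4$, and polynomial when all degrees are below this range or all are above it. Two questions remain. Our reductions increase the instance size polynomially, so they do not decide whether cubic graphs can be clustered in time $2^{o(n)}$, even under the Exponential Time Hypothesis. Also, Theorem~\ref{thm:wb} gives only a lower bound for recognizing well-behaved graphs, and we have not determined the class for which this problem is complete.

\end{document}
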